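\documentclass[12pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\xar}[1]{\xrightarrow{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\fs}{\mf p_!}

\newcounter{para}
\newcommand{\para}[1]{\par\medskip\noindent\refstepcounter{para}%
\textbf{\thepara.\ #1}\ \ignorespaces}

\title{On a simplicial proof of the parity formulas for Chern classes
of a triangulated circle bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A triangulated circle bundle carries a necklace over each simplex of its base.
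Mn\"ev and Sharygin showed that the expected parity of this necklace, multiplied
by $(-1)^h h!/(2h)!$, is a local formula for the $h$-th power of the first Chern
class. We prove this theorem with simplicial cochains alone. The proof uses one
cochain on the total space in each odd degree, with values $0$, $1$ and $2$. Its
coboundary is the parity in degree $2h$, and its sum along the fiber is $4h-2$
times the parity in degree $2h-2$. Induction on $h$ gives the formula.
\end{abstract}

\tableofcontents

\section{Introduction}

\para{}
An oriented circle bundle $S^1\xar{}E\xar{p}B$ has a first Chern class
$c_1(p)\in H^2(B;\Z)$, the obstruction to a section. When $p$ is a simplicial
map, one can ask for a cocycle representing $c_1^h(p)$ whose value on a simplex
depends only on the part of the triangulation lying over that simplex. The
question goes back to Gelfand and MacPherson \cite{GM}. Mn\"ev and Sharygin
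\cite[Theorem 4.1]{MS} answered it with an explicit formula in terms of parities
of necklaces. This note gives a short proof of their theorem.

\para{}
The proof in \cite{MS} puts a metric on the total space, maps the bundle to a
universal one over the cyclic cosimplex, and pulls back Kontsevich's connection
\cite{Kon}. The powers of the curvature are evaluated by a Pfaffian identity for
sums of minors. Piecewise differential Chern--Weil and de Rham theories then turn
them into simplicial cocycles. Earlier, Igusa \cite[Sections 1, 2]{Igusa} obtained
the corresponding formula on the category of cyclically ordered sets, also by
expanding and integrating the powers of the curvature. For the first power there
are elementary arguments, due to Gangopadhyay \cite{Gan}, Mn\"ev \cite{Mnev} and
Panina \cite{Pan}. From \cite{Gan,Mnev} we take the device of choosing one edge
over each vertex of the base. Averaging over choices is used in \cite{Gan,Pan} and
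goes back to Kazarian's multivalued sections \cite{Kaz}. Further debts are listed
in \S\ref{credit}.

\para{}
Our proof treats all $h$ alike, and it never expands a power of a form or of a
cochain. It compares two consecutive parities through the Gysin homomorphism. The
computation needed for this consists of the three sums
\[
1-1+1-\dots+1=1,\qquad 1-2+2-\dots-2+1=0,\qquad 1-1=0 .
\]
The coefficient of the formula appears as $2\cdot6\cdot10\cdots(4h-2)=(2h)!/h!$.
We assume only simplicial cohomology with its cup product and the description of
$c_1$ as an obstruction class. What we need about necklaces and about the Gysin
homomorphism is proved below.

\para{Plan.}
Section \ref{loc} fixes the definitions. Section \ref{neck} describes the
simplices of the total space in terms of necklaces, and Section \ref{par} states
Theorem \ref{thm}. Section \ref{cochain} contains the main construction. Section
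\ref{algebra} proves the Gysin relation for simplicial cochains. Section
\ref{proof} deduces the theorem, and Section \ref{notes} collects comments.

\section{Simplicial circle bundles and local formulas}\label{loc}

\para{Simplicial circle bundles.}
A \emph{simplicial circle bundle} (s.c.\ bundle) is a map
$\mf E\xar{\mf p}\mf B$ of finite simplicial complexes whose geometric realization
is a locally trivial bundle of oriented circles. The base is locally ordered: the
vertices of each simplex are ordered, compatibly with passing to faces. The bundle
is \emph{elementary} if its base is the ordered $k$-simplex $\la k\ra$. The part of
$\mf p$ over a closed simplex $U$ of $\mf B$ is an elementary bundle $\mf p_U$.

A cochain is a function on oriented simplices which changes sign with the
orientation. Coefficients are rational and $\delta$ is the coboundary. The local
order serves only to orient the simplices of $\mf B$.

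\para{Chern class.}\label{chern}
Let $s$ be a section of $|\mf p|$ over the $1$-skeleton of the base. Over an
oriented triangle $U$ the bundle is trivial, and the loop $s(\partial U)$ winds some
number $o(U)$ of times around the fiber. The cochain $o$ is a cocycle, and its
class is the first Chern class $c_1=c_1(\mf p)$ of any principal circle bundle
triangulated by $\mf p$; see \cite[\S\S12, 14]{MSt}.

\para{Local formulas.}\label{def}
A \emph{rational simplicial local formula} for $c_1^h$ is a rational function $C$
of the isomorphism class of an elementary bundle over $\la 2h\ra$ with two
properties.
\begin{enumerate}
\item[(i)] For each elementary bundle over $\la 2h+1\ra$, the alternating sum of
the values of $C$ on its restrictions to the facets is zero. That is, $C$ is a
cocycle on the semi-simplicial set of isomorphism classes of elementary bundles.
\item[(ii)] For each s.c.\ bundle $\mf p$, the cochain $U\mapsto C(\mf p_U)$ is a
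cocycle representing $c_1^h(\mf p)\in H^{2h}(\mf B;\Q)$.
\end{enumerate}
Property (i) follows from (ii) applied to bundles over $\la 2h+1\ra$.

\section{Simplicial circle bundles and necklaces}\label{neck}

\para{0-sections and beads.}
Let $X$ be a simplex of $\mf E$ \emph{over} $U$, which means $\mf p(X)=U$. For a
nonempty face $V$ of $U$, the \emph{restriction} $X|_V$ is the face of $X$ spanned
by the vertices projecting into $V$. A point of $X$ over an interior point
$\sum_{v\in U} t_v v$ of $U$ is uniquely written as
\begin{equation}\label{join}
\sum_{v\in U}t_vz_v,\qquad z_v\in X|_v .
\end{equation}
So $X$ meets the fiber in the cell $\prod_v X|_v$, of dimension $\dim X-\dim U$.
The fiber is a circle, which leaves two cases.
\begin{itemize}
\item $X$ has one vertex over each vertex of $U$. We call it a \emph{0-section}.
\item $X$ has two vertices over one vertex $v$ of $U$ and one over each of the
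others. We call it a \emph{bead} of \emph{color} $v$ (a 1-section in \cite{MS}).
\end{itemize}
Thus the fiber $F_U$ over the barycenter of $U$ is an oriented polygon. Its
vertices are the 0-sections over $U$ and its edges are the beads over $U$. The
cyclic sequence of the colors of its edges is the \emph{necklace}
$\mc N(\mf p_U)$.

\begin{lemma}\label{face}
Let $V$ be a nonempty face of $U$. Contract in $F_U$ the beads whose colors are not
in $V$. Then $X\mapsto X|_V$ identifies the resulting oriented polygon with $F_V$.
In particular, the beads of color $v$ over $U$ correspond bijectively to the edges
of $F_v$.
\end{lemma}

\begin{proof}
Let $t(\lambda)$, $0\le\lambda\le1$, run along the segment from the barycenter of
$U$ to that of $V$. Moving $t$ in (\ref{join}) while keeping the $z_v$ fixed gives a
continuous family of maps $r_\lambda$ from $F_U$ to the fibers over $t(\lambda)$.
Here $r_0$ is the identity and $r_\lambda$ is a homeomorphism for $\lambda<1$.
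Trivialize the oriented bundle over the segment. Then $F_U\xar{r_1}F_V$ is a uniform
limit of orientation preserving homeomorphisms, so it is weakly monotone of degree
one. It contracts the beads whose colors are not in $V$, and maps every other bead
$X$ homeomorphically onto $X|_V$. By monotonicity these images run through $F_V$
exactly once, in the positive direction.
\end{proof}

\para{Pullback and sum along the fiber.}\label{orient}
As an edge of $F_U$, a bead $A$ has a tail $A^-$ and a head $A^+$. Denote its two
vertices over its color by $x^-\in A^-$ and $x^+\in A^+$. An orientation of $U$
orients the 0-sections by projection. It also orients the beads: a bead of color
$v$ over $[v,v_1,\dots,v_k]$ is oriented as $[x^-,x^+,x_1,\dots,x_k]$, where $x_i$
lies over $v_i$. Then
\begin{equation}\label{bd}
\partial A=A^+-A^-+(\text{a signed sum of beads containing the edge }x^-x^+).
\end{equation}

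The pullback $\mf p^*\eta$ of a cochain $\eta$ equals $\eta(U)$ on the 0-sections
over $U$ and vanishes on beads. In particular $\mf p^*$ is injective. In the other
direction, $a\in C^{k+1}(\mf E)$ has a \emph{sum along the fiber}
$\fs a\in C^k(\mf B)$:
\[
(\fs a)(U)=\sum_{A\text{ a bead over }U}a(A).
\]

\section{Rational parity and the formula for powers of the Chern class}\label{par}

\para{}
Take a necklace in the colors $0,\dots,2h$. A \emph{proper subword} is a choice of
one bead of each color. Reading the chosen beads around the necklace gives a
permutation of the colors. Its sign does not depend on the starting point, since a
cycle of odd length is an even permutation. The \emph{rational parity} $P$ of the
necklace is the average of this sign over all proper subwords.

\begin{theorem}[Mn\"ev--Sharygin]\label{thm}
For every $h\ge0$, the function
\[
{}^p\!C_1^h(\mf e)=(-1)^h\frac{h!}{(2h)!}\,P(\mc N(\mf e))
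\]
of an elementary s.c.\ bundle $\mf R\xar{\mf e}\la 2h\ra$ is a rational simplicial
local formula for $c_1^h$.
\end{theorem}

\section{Marked bundles and a cochain on the total space}\label{cochain}

\para{Marking.}\label{mark}
A \emph{marking} of $\mf p$ is a choice of one edge of the circle $F_v$ for every
vertex $v$ of $\mf B$. Fix a marking, and call a bead \emph{marked} if its edge
$x^-x^+$ is a chosen one. By Lemma \ref{face}, every $F_U$ has exactly one marked
bead of each color. Define $\eps_h\in C^{2h}(\mf B)$ as the sign of this proper
subword:
\[
\eps_h[v_0,\dots,v_{2h}]=1\quad
\text{if the marked beads have the cyclic order } v_0,\dots,v_{2h}.
\]
In particular $\eps_0=1$.

\para{Reading order.}\label{read}
Let $S$ be a 0-section over $U$. Walk once around $F_U$, starting at $S$, and write
down the colors of the marked beads as they occur. This orders the vertices of $U$,
and hence those of $S$. We call this the \emph{reading order} of $S$.

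Let $A$ be a marked bead. The walk from $A^-$ meets $A$ first, and the walk from
$A^+$ meets it last. So the reading orders of $A^-$ and $A^+$ have the form
$(x^-,x_1,\dots,x_k)$ and $(x_1,\dots,x_k,x^+)$. Define the reading order of $A$ to
be
\[
(x^-,x_1,\dots,x_k,x^+).
\]

\emph{The reading order of a simplex induces the reading order on each of its
facets.} For the two ends of a marked bead this is the definition. Every other
facet of a 0-section or of a marked bead is a restriction to a facet of $U$. By
Lemma \ref{face}, such a restriction just erases one color from the walk.

\para{The cochain.}
For $h\ge1$ define $a_h\in C^{2h-1}(\mf E)$ by
\[
a_h=
\begin{cases}
1&\text{on a 0-section in its reading order,}\\
2&\text{on a marked bead in its reading order,}\\
0&\text{on an unmarked bead.}
\end{cases}
\]

\begin{lemma}\label{key}
$\delta a_h=\mf p^*\eps_h$ and $\fs a_h=(4h-2)\,\eps_{h-1}$.
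\end{lemma}

\begin{proof}
We evaluate $\delta a_h$ on the three kinds of $2h$-simplices. A 0-section in its
reading order has $2h+1$ facets, all of them 0-sections, and we get
\[
1-1+1-\dots+1=1 .
\]
For a marked bead in its reading order, the first and the last facets are
0-sections and the other $2h-1$ are marked beads, and we get
\[
1-2+2-\dots-2+1=0 .
\]
For an unmarked bead $A$, the walks from $A^-$ and from $A^+$ give the same list of
colors, and the beads in (\ref{bd}) are unmarked, so we get
\[
a_h(A^+)-a_h(A^-)=\pm(1-1)=0 .
\]
These are the values of $\mf p^*\eps_h$.

Now orient a $(2h-2)$-simplex $U$ so that $\eps_{h-1}(U)=1$. It has $2h-1$ marked
beads. If one of them has reading order $(x^-,x_1,\dots,x_{2h-2},x^+)$, then
\S\ref{orient} orients it as $[x^-,x^+,x_1,\dots,x_{2h-2}]$. The two orders differ
by an even permutation. So each marked bead contributes $2$, and
$(\fs a_h)(U)=2(2h-1)$.
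\end{proof}

\section{Some cochain algebra}\label{algebra}

\para{}
The next lemma is the classical description of the Chern class by transgression and
of the Gysin homomorphism as multiplication by this class (compare
\cite[\S\S11, 14]{BT}). We include a proof for simplicial cochains, which also
settles the sign.

\begin{lemma}\label{gysin}
Let $\theta\in C^1(\mf E)$ satisfy $\fs\theta=1$ and $\delta\theta=\mf p^*\omega$.
\begin{enumerate}
\item[a)] The cocycle $\omega$ represents $-c_1$.
\item[b)] If $a\in C^{k+1}(\mf E)$, if $\xi=\fs a$ is a cocycle and if
$\delta a=\mf p^*\eta$, then $[\eta]=-c_1\smile[\xi]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $\omega$ and $\eta$ are cocycles because $\mf p^*$ is injective.

a) In \S\ref{chern} take a section sending vertices to vertices. Over each edge $e$
deform it, with fixed ends and within the preimage of $e$, to an edge path $s(e)$.
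For a triangle $U$ with a vertex $v$, the definition of $o$ gives
\[
s(\partial U)=o(U)F_v+\partial D
\]
for some $2$-chain $D$ in the preimage of $U$. Projecting to the base gives
$\partial U=\partial\,\mf p_*D$, so $\mf p_*D=U$. Evaluating $\theta$ on both sides
of the displayed equation therefore gives $\delta(\theta\circ s)=o+\omega$.

b) Order the vertices of $\mf B$ and of $\mf E$ totally, so that $\mf p$ is weakly
increasing. Use these orders to form cup products; then $\mf p^*$ is multiplicative
on cochains. Let $U$ be a $k$-simplex with least vertex $v$, and let $A$ be a bead
over $U$. The cochain $\theta\smile\mf p^*\xi$ takes on $A$ the value
$\theta[x^-,x^+]\,\xi(U)$ if $A$ has color $v$. Otherwise it takes the value $0$,
since the back $k$-face of $A$ is then a bead. By Lemma \ref{face} these values add
up to $\xi(U)$. So $b=a-\theta\smile\mf p^*\xi$ satisfies
\[
\fs b=0,\qquad \delta b=\mf p^*(\eta-\omega\smile\xi).
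\]
The values of $b$ add up to zero around the polygon $F_U$. Hence there is a
function $f$ on the vertices of this polygon with $b(A)=f(A^+)-f(A^-)$. Choose such
a function for each $k$-simplex $U$, and put $f=0$ on the beads of dimension $k$.
This defines $f\in C^k(\mf E)$, and by (\ref{bd}) the cochain $b'=b-\delta f$
vanishes on beads.

The cochain $\delta b'=\delta b$ is a pullback, so it vanishes on beads too. For a
bead $A$ of dimension $k+2$, formula (\ref{bd}) now gives $b'(A^+)=b'(A^-)$. Thus
$b'$ takes the same value on all 0-sections over a given $(k+1)$-simplex, that is,
$b'=\mf p^*g$ for some $g$. Therefore $\eta-\omega\smile\xi=\delta g$, and a)
finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{proof}

\para{}
Let $\mf p$ be an s.c.\ bundle with a marking. By Lemma \ref{key}, every $\eps_h$ is
a cocycle, and $\theta=a_1/2$ satisfies the hypothesis of Lemma \ref{gysin}. Part b)
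of that lemma, applied to $a=a_h$, gives
\[
[\eps_h]=-(4h-2)\,c_1\smile[\eps_{h-1}].
\]
Since $\eps_0=1$ and $2\cdot6\cdots(4h-2)=(2h)!/h!$, we obtain
\begin{equation}\label{marked}
[\eps_h]=(-1)^h\frac{(2h)!}{h!}\,c_1^h .
\end{equation}

\para{}
Average (\ref{marked}) over the finitely many markings. By Lemma \ref{face}, all
proper subwords of $\mc N(\mf p_U)$ occur equally often as the set of marked beads
over $U$. So the average of $\eps_h(U)$ is $P(\mc N(\mf p_U))$, and
$U\mapsto{}^p\!C_1^h(\mf p_U)$ is a cocycle representing $c_1^h$. This is property
(ii) of \S\ref{def}, and it implies (i). Finally, isomorphic elementary bundles have
the same necklace, so ${}^p\!C_1^h$ depends only on the isomorphism class. \qed

\section{Notes}\label{notes}

\para{Integer coefficients.}
The same proof gives (\ref{marked}) in $H^{2h}(\mf B;\Z)$, torsion included. Lemmas
\ref{key} and \ref{gysin} involve no division, so only an integral $\theta$ is
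needed. Let $u\in C^1(\mf B;\Z)$ equal $1$ on every edge in its local order. Then
$a_1+\mf p^*u$ takes even values, and $\theta=(a_1+\mf p^*u)/2$ will do.

\para{Related computations.}\label{credit}
The first sum in Lemma \ref{key} says that the sign of a linear order is a primitive
of the sign of a cyclic order. Igusa uses this fact in \cite[\S1.5]{Igusa} for a
different purpose, and for $h=1$ it appears in \cite[Section 4]{Gan}. The factors
$2$ and $2h-1$ are familiar from cyclic homology. They are the operators $1-t$ and
$N$ in the cyclic bicomplex of the ground ring, and Connes' periodicity sequence is
known to be a Gysin sequence \cite[\S\S2.1, 7.2]{Loday}. What appears to be new here
is the extension of the sign over the beads to the cochain $a_h$, and its use to
prove the theorem directly on the given triangulation.

Another route from $h=1$ to general $h$ could be based on a lemma of
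Fournier-Facio, L\"oh and Moraschini \cite[Lemma B.1]{FLM} from bounded cohomology.
It states that the alternation of the $h$-th cup power of the orientation cocycle of
the circle is $2^hh!/(2h)!$ times the sign of the cyclic order. That route needs a
separate proof for $h=1$, the invariance of cohomology classes under alternation,
and the evaluation of a sum over the symmetric group. It also requires rational
coefficients.

\end{document}
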